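\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\maj}{\mathrm{major}}
\newcommand{\minor}{\mathrm{minor}}

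\numberwithin{equation}{section}

\begin{document}

\title{The motivic circle method via Milnor fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bilu and Browning have approximated the class, in the Grothendieck ring of
varieties, of the space of polynomial zeros of bounded degree of a non-singular
form of degree $d$ in $n>2^d(d-1)$ variables. We give a short proof of their
theorem, in which exponential sums and Weyl differencing are replaced by the
connectivity of Milnor fibres and the non-vanishing of a Wronskian. The proof
only needs $n>2d(d-1)$ and it gives a smaller error term.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a form $f\in\C[x_1,\dots,x_n]$ of degree $d$ which is non-singular, meaning
that $\nabla f$ vanishes only at the origin. For such forms over $\Q$, Birch
\cite{birch} counted the integer zeros in a large box when $n>2^d(d-1)$, and Lee
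\cite{lee} did the same over $\F_q(t)$. Over $\C(t)$ the counting function
becomes a variety,
$$
M_e=\{\g=(g_1,\dots,g_n)\in\C[t]^n:\ \deg g_i\leq e \text{ for all } i,\ f(\g)=0\},
$$
whose expected dimension is
$$
\mu(e)=n(e+1)-(de+1).
$$
Browning and Vishe \cite{BV} obtained the dimension and irreducibility of spaces
of this kind by counting points over finite fields, and Browning and Sawin
\cite{BS} studied the cohomology of a variant by a circle method for sheaves.
Bilu and Browning \cite{BB} then found an asymptotic formula for the class of
$M_e$ in the Grothendieck ring of varieties. The purpose of this paper is to
prove their formula more simply.

Write $\LL=[\A^1]$ and $\M_\C=K_0(\Var_\C)[\LL^{-1}]$. Mixed Hodge theory gives
a weight function $w$ on $\M_\C$, with associated completion $\widehat{\M_\C}$;
see Section \ref{s:groth}. The local densities are built from the varieties
$$
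\Lambda_m(f,x)=\{\g\in\C[t]^n:\ \deg g_i<m \text{ for all } i,\
f(\g)\equiv 0 \bmod (t-x)^m\},
$$
for $x\in\A^1$, and from $\Lambda_m(f,\infty)$, which is $\Lambda_m(f,0)$
written in the variable $t^{-1}$.

\begin{theorem}\label{t:main}
Suppose that $f$ is non-singular, with $d\geq3$ and $n>2d(d-1)$. Then the limits
below and the motivic Euler product
$$
\mathfrak S(f)=\prod_{x\in\A^1}\lim_{m\to\infty}\LL^{-m(n-1)}[\Lambda_m(f,x)]
$$
converge in $\widehat{\M_\C}$. For every $e\geq1$ we have
$$
[M_e]=\LL^{\mu(e)}\left(\mathfrak S(f)\cdot
\lim_{m\to\infty}\LL^{-m(n-1)}[\Lambda_m(f,\infty)]+R_e\right),
$$
with
$$
w(R_e)\leq-\frac{n-2d(d-1)}{d-1}\,(e+1).
$$
\end{theorem}

\begin{remark}
In \cite[Theorem 1.1]{BB} the same formula is proved for $n>2^d(d-1)$, with
$$
w(R_e)\leq 4-\frac{n-2^d(d-1)}{2^{d-2}}
\left(1+\left\lfloor\frac{e+1}{2d-2}\right\rfloor\right).
$$
Theorem \ref{t:main} contains this for all $d\geq 3$ and $e\geq 1$, because
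$2d\leq2^d$, $d-1\leq2^{d-2}$ and $\lfloor\frac{e+1}{2d-2}\rfloor\leq e$.
\end{remark}

The proof runs as follows. To a linear functional $\alpha$ on polynomials of
degree at most $de$ we attach the affine hypersurface $\alpha(f(\g))=1$, in
place of an exponential sum. In Section \ref{s:circle} we recover $[M_e]$ from
this family of hypersurfaces. Each of them is the Milnor fibre of a form, and
so is highly connected when the critical locus of that form is small. In Section
\ref{s:milnor} we bound the critical locus by means of a Wronskian, and deduce a
general weight bound. The major arcs are evaluated exactly in Section
\ref{s:major}, by computing one class in two ways. The minor arcs take a single
application of the weight bound, in Section \ref{s:minor}.

Only definitions are taken from \cite{BB}. Besides Deligne's mixed Hodge theory,
we quote the formal properties of motivic Euler products (Fact \ref{f:euler})
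and two classical theorems of topology (Facts \ref{f:KM} and \ref{f:verdier}).

\subsection*{Comparison with earlier proofs}

The argument of \cite{BB} takes place in the Grothendieck ring of varieties with
exponentials. It requires a relative weight function, constructed from motivic
vanishing cycles and mixed Hodge modules with monodromy, followed by Weyl
differencing, the geometry of numbers over $\C(t)$, and separate treatments of
the singular series and the singular integral. None of these is needed here.
Burel \cite{burel} has extended the results of \cite{BB} to curves of any genus
and to jet conditions. That work dispenses with the singular integral by
following Hase-Liu \cite{HL24} in treating $\infty$ like any other point, as we
also do. It retains the relative weight function, Weyl differencing and the
exponential number of variables.

The work closest to ours is Hase-Liu's recent version \cite{HL26} of Birch's
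theorem over $\F_q(t)$, which counts points for $n>2d(d-1)$ when $q$ is large
and the characteristic exceeds $d$. Following Pugin \cite{pugin} and Sawin
\cite{sawin}, he avoids Weyl differencing by using Katz's bound \cite{katz} for
an exponential sum in terms of a singular locus. We owe to \cite{HL26} the
stratification by rank, the choice of major and minor arcs, and the fact that
the critical locus has codimension at least about $n/(d-1)$ times the rank. In
particular, the threshold $2d(d-1)$ is his. His proof of the codimension bound
analyses the pivots of a Hankel matrix and then degenerates the Jacobian ideal.

Our contribution is a proof of that bound in a few lines, in a sharp form but
only in characteristic zero (Lemma \ref{l:wronski}), together with a way of
turning it into a motivic statement without exponentials (Lemma \ref{l:orth} and
Propositions \ref{p:bound} and~\ref{p:exact}).

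\section{The Grothendieck ring of varieties and its completion}\label{s:groth}

This section collects known material. Varieties are complex and reduced, but
need not be irreducible, and cohomology has rational coefficients. We refer to
\cite{PS} for mixed Hodge theory.

\subsection{The weight function}

Let $K$ be the Grothendieck ring of graded-polarisable rational mixed Hodge
structures. As a group it is free on the simple pure structures, and so it is
graded by weight. Let $\widehat K$ be the ring of formal sums
$a=\sum_{i\leq i_0}a_i$, with $a_i\in K\otimes\Q$ of weight $i$. Write $w(a)$
for the largest $i$ with $a_i\neq0$, and put $w(0)=-\infty$. Then
$$
w(a+b)\leq\max(w(a),w(b)),\qquad w(ab)\leq w(a)+w(b).
$$
A series whose terms have weights tending to $-\infty$ converges in
$\widehat K$, in any order.

There is a ring morphism $\chi:\M_\C\to K$ given by
$\chi([X])=\sum_i(-1)^i[H^i_c(X)]$, and $\chi(\LL)=[\Q(-1)]$ has weight $2$. The
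weight function of \cite[Section 4.3]{BB} is $w\circ\chi$ on $\M_\C$, and
$\widehat{\M_\C}$ is the inverse limit of the groups $\M_\C/\{w\leq-k\}$. Thus
$\chi$ identifies $\widehat{\M_\C}$ with the closure of $\chi(\M_\C)$ in
$\widehat K$, preserving weights. We may therefore compute in $\widehat K$, and
we drop $\chi$ from the notation.

Like any representation ring, $K$ has Adams operations $\psi_k$ for $k\geq 1$.
These are ring morphisms which multiply weights by $k$ and satisfy
$\psi_j\psi_k=\psi_{jk}$ and $\psi_k(\LL)=\LL^k$. We extend them continuously to
$\widehat K[[T]]$, with $\psi_k(T)=T^k$. For $X$ quasi-projective, the K\"unneth
formula identifies $H_c^*(\Sym^mX)$ with the $m$th graded symmetric power of
$H_c^*(X)$. This gives Macdonald's formula \cite{macdonald} in the form
\begin{equation}\label{e:mac}
\zeta_X(T):=\sum_{m\geq0}[\Sym^mX]\,T^m
=\exp\Big(\sum_{j\geq1}\psi_j([X])\frac{T^j}{j}\Big).
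\end{equation}

\subsection{Motivic Euler products}

We only meet products over $\A^1$ whose local factor $F$ does not depend on the
point, and we abbreviate $\prod_{x\in\A^1}F$ to $F^{\LL}$. Given
quasi-projective varieties $X_1,X_2,\dots$ and a partition
$\omega=(m_1,\dots,m_s)$ of $|\omega|=m_1+\dots+m_s$, let
$\Conf^\omega(X_\bullet)$ be the quotient of
$$
\{(x_1,\dots,x_s)\in\A^s: x_i\neq x_j\text{ for }i\neq j\}
\times X_{m_1}\times\dots\times X_{m_s}
$$
by those permutations of the indices which preserve $(m_1,\dots,m_s)$. The next
statement is due to Gusein-Zade, Luengo and Melle-Hern\'andez \cite{GLM}. It is
the constant case of the construction in \cite[Chapter 3]{bilu}, which is the
one used in \cite{BB}.

\begin{fact}\label{f:euler}
The map $F\mapsto F^\LL$ is an endomorphism of the multiplicative group
$1+T\M_\C[[T]]$. It preserves congruences modulo powers of $T$, it commutes with
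the substitutions $T\mapsto\LL^aT$ for $a\in\Z$, and
\begin{equation}\label{e:conf}
\Big(1+\sum_{i\geq1}[X_i]T^i\Big)^{\LL}
=\sum_\omega[\Conf^\omega(X_\bullet)]\,T^{|\omega|}.
\end{equation}
\end{fact}

Sorting the points of a zero-cycle on $\A^1\times X$ by their first coordinate,
we see from \eqref{e:conf} that
\begin{equation}\label{e:zeta}
\zeta_X(T^i)^\LL=\zeta_{\A^1\times X}(T^i),
\qquad\text{and in particular}\qquad
\Big(\frac1{1-T}\Big)^\LL=\frac1{1-\LL T}.
\end{equation}

Define $\pi_k\in\Q[\LL]$ by $\sum_{k\mid l}k\pi_k=\LL^l$ for all $l\geq1$, so
that $w(\pi_k)=2k$. The following formula is well known for $\lambda$-rings; see
Mozgovoy \cite{mozgovoy}, for example.

\begin{lemma}\label{l:adams}
For $F\in1+T\M_\C[[T]]$ we have, in $\widehat K[[T]]$,
\begin{equation}\label{e:adams}
F^\LL=\exp\Big(\sum_{k\geq1}\pi_k\,\psi_k(\log F)\Big).
\end{equation}
\end{lemma}

\begin{proof}
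Both sides are multiplicative in $F$, preserve congruences modulo powers of $T$,
and commute with $T\mapsto\LL^aT$. Modulo any given power of $T$, and after such
a substitution, $F$ is a finite product of series $\zeta_X(T^i)^{\pm1}$. So we
may take $F=\zeta_X(T^i)$. By \eqref{e:mac}, the logarithm of the right-hand
side is then
$$
\sum_{j,k\geq1}\pi_k\,\psi_{jk}([X])\frac{T^{ijk}}{j}
=\sum_{l\geq1}\LL^l\psi_l([X])\frac{T^{il}}{l}
=\log\zeta_{\A^1\times X}(T^i),
$$
in agreement with \eqref{e:zeta}.
\end{proof}

\subsection{Convergence and evaluation}

By \eqref{e:adams}, each coefficient of $F^\LL$ depends continuously on finitely
many coefficients of $F$. Hence the Euler product and the formula
\eqref{e:adams} extend by continuity to series with coefficients in
$\widehat{\M_\C}$. As in \cite[Section 4.4]{BB}, the symbol $\prod_{x\in\A^1}a$
stands for the value at $T=1$ of $(1+(a-1)T)^\LL$.

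Let us say that $\sum_{m\geq 0}a_mT^m$ \emph{has decay} $\kappa>0$ if
$w(a_m)\leq-\kappa m$ for all $m$. Such series form a $T$-adically closed
$\Q$-subalgebra of $\widehat K[[T]]$, on which evaluation at $T=1$ is a
continuous ring morphism. In particular, $\exp$ and $\log$ preserve decay and
commute with this evaluation.

\begin{lemma}\label{l:eval}
If $F\in 1+T\widehat{\M_\C}[[T]]$ has decay $\kappa>2$, then $F^\LL$ has decay
$\kappa-2$, and its value at $T=1$ depends only on $F(1)$.
\end{lemma}

\begin{proof}
Write $\log F=\sum_{i\geq1}b_iT^i$. Then
$\log F^\LL=\sum_{i,k\geq1}\pi_k\psi_k(b_i)T^{ik}$, and
$$
w(\pi_k\psi_k(b_i))\leq2k-\kappa ik\leq-(\kappa-2)ik.
$$
This proves the first claim. Setting $T=1$ and summing over $i$ first, we obtain
the value $\exp(\sum_k\pi_k\psi_k(\log F(1)))$.
\end{proof}

\section{The circle method without exponentials}\label{s:circle}

\begin{notation}\label{n:main}
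From now on the hypotheses of Theorem \ref{t:main} are in force. Let $P_k$ be
the space of polynomials in $\C[t]$ of degree at most $k$, with $P_k=0$ for
$k<0$, and put
$$
V=P_e^n,\qquad N=\dim V=n(e+1),\qquad \lambda=\frac n{d-1}>2d\geq 6.
$$
Let $\Lambda_m=\Lambda_m(f,0)$ and $\sigma_m=\LL^{-m(n-1)}[\Lambda_m]$, so that
$\sigma_0=1$. Translation in $t$ identifies the family
$(\Lambda_m(f,x))_{x\in\A^1}$ with $\A^1\times\Lambda_m$. Thus, subject to
convergence, every local density in Theorem \ref{t:main} is equal to
$\sigma=\lim_{m\to\infty}\sigma_m$, and $\mathfrak S(f)=\prod_{x\in\A^1}\sigma$.
\end{notation}

\subsection{Orthogonality}

Our circle is the dual space $P_{de}^\vee$. For a variety $A$ with a morphism
$a\mapsto\alpha_a$ to $P_{de}^\vee$, such as a locally closed subset, we define
$$
Y_A=\{(a,\g)\in A\times V:\alpha_a(f(\g))=1\}
\qquad\text{and}\qquad
I(A)=[A]-\LL^{1-N}[Y_A].
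$$
Note that $I$ is additive for partitions of $A$ into locally closed subsets. The
definition is suggested by a familiar identity over $\F_q$: if $A$ is stable
under scaling, then the sum of a non-trivial additive character of
$\alpha(f(\g))$ over $A\times V$ equals $q^N\#A-q\,\#Y_A$. The next lemma takes
the place of the orthogonality of characters.

\begin{lemma}\label{l:orth}
Let $B$ be a variety and let $E\subset B\times P_{de}^\vee$ be a vector
subbundle of rank $m$. Then $I(E)=\LL^{m-N}[Z_E]$, where
$$
Z_E=\{(b,\g)\in B\times V:\alpha(f(\g))=0\text{ for all }\alpha\in E_b\}.
$$
\end{lemma}

\begin{proof}
The fibre of $Y_E\to B\times V$ at $(b,\g)$ is empty if $(b,\g)\in Z_E$, and is
an affine hyperplane in $E_b$ otherwise. These hyperplanes form a Zariski
locally trivial bundle, so $[Y_E]=\LL^{m-1}(\LL^N[B]-[Z_E])$. Since
$[E]=\LL^m[B]$, the result follows.
\end{proof}

Taking $B$ to be a point and $E=P_{de}^\vee$, we get
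\begin{equation}\label{e:start}
\LL^{-\mu(e)}[M_e]=I(P_{de}^\vee).
\end{equation}

\subsection{Major and minor arcs}

As in \cite{HL26}, the \emph{rank} of $\alpha\in P_{de}^\vee$ is the rank of the
pairing
$$
P_e\times P_{(d-1)e}\to\C,\qquad(u,v)\mapsto\alpha(uv).
$$
The functionals of rank $r$ form a locally closed set $A_r$, and
$A_0,\dots,A_{e+1}$ partition $P_{de}^\vee$. Hence \eqref{e:start} becomes
\begin{equation}\label{e:plan}
\LL^{-\mu(e)}[M_e]=I_\maj+I_\minor,\qquad
I_\maj=\sum_{r=0}^eI(A_r),\qquad I_\minor=I(A_{e+1}).
\end{equation}
The rest of the paper establishes the following two estimates.

\begin{prop}\label{p:major}
The limit $\sigma$ and the product $\mathfrak S(f)$ converge in
$\widehat{\M_\C}$, and
$$
w(I_\maj-\sigma\,\mathfrak S(f))\leq-(\lambda-5)(e+1).
$$
\end{prop}

\begin{prop}\label{p:minor}
We have $w(I_\minor)\leq-(\lambda-2d)(e+1)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:main}]
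By \eqref{e:plan} we have $R_e=(I_\maj-\sigma\,\mathfrak S(f))+I_\minor$. Since
$2d>5$, both terms have weight at most $-(\lambda-2d)(e+1)$.
\end{proof}

\section{Milnor fibres and a general weight bound}\label{s:milnor}

For $\alpha\in P_{de}^\vee$, let $G_\alpha(\g)=\alpha(f(\g))$. This is a form of
degree $d$ on $V$, and the fibres of $Y_A\to A$ are the hypersurfaces
$G_\alpha=1$.

\subsection{A dimension bound for the critical locus}

The following result should be compared with \cite[Proposition 10]{HL26}.

\begin{lemma}\label{l:wronski}
If $\alpha$ has rank $r$, then the critical locus $\Sigma_\alpha$ of $G_\alpha$
has codimension at least $\lambda r$ in $V$.
\end{lemma}

\begin{proof}
The space $W=\{v\in P_{(d-1)e}:\alpha(vP_e)=0\}$ has dimension
$\ell=(d-1)e+1-r$. The derivative of $G_\alpha$ at $\g$ in the direction
$(u_1,\dots,u_n)\in V$ is $\sum_i\alpha(u_i\,\partial_if(\g))$, and so
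$$
\Sigma_\alpha=\{\g\in V:\partial_if(\g)\in W\text{ for }1\leq i\leq n\}.
$$
Since we are in characteristic zero, the Wronskian of a basis of $W$ is a
non-zero polynomial. Choose $x\in\C$ at which it does not vanish. Then no
non-zero element of $W$ is divisible by $(t-x)^\ell$.

Put $k=\lceil\ell/(d-1)\rceil$ and let $L\subset V$ be the subspace of those
$\g$ which are divisible by $(t-x)^k$. If $\g\in\Sigma_\alpha\cap L$, then each
$\partial_if(\g)$ lies in $W$ and is divisible by $(t-x)^{(d-1)k}$, so it is
zero. As $f$ is non-singular, this forces $\g=\mathbf 0$. Thus the closed cone
$\Sigma_\alpha$ meets $L$ only at the origin, whence
\[
\dim\Sigma_\alpha\leq\operatorname{codim}L\leq nk
\leq n\,\frac{\ell+d-2}{d-1}=N-\lambda r.\qedhere
\]
\end{proof}

\begin{remark}
As $k$ is an integer, the proof gives codimension at least
$n\lceil r/(d-1)\rceil$. For $1\leq r\leq e+1$ this is attained by the
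functional that extracts the coefficient of $t^{r-1}$. The device of bounding a
cone by intersecting it with a linear space is standard, and already appears in
\cite{birch}, where the linear space is a diagonal.
\end{remark}

\subsection{From connectivity to weights}

We need two classical results. The first is the theorem of Kato and Matsumoto
\cite{KM}, combined with the fact that the Milnor fibre of a form $G$ at the
origin is diffeomorphic to $G^{-1}(1)$ \cite[Lemma 9.4]{milnor}.

\begin{fact}\label{f:KM}
Let $G$ be a form of degree at least $2$ on $\C^N$, whose critical locus has
codimension at least $c\geq2$. Then $G^{-1}(1)$ is $(c-2)$-connected.
\end{fact}

The second is due to Verdier \cite[Corollaire 5.1]{verdier}.

\begin{fact}\label{f:verdier}
A morphism of complex varieties $Y\to A$, with $A$ irreducible, is a locally
trivial topological fibration over some dense Zariski open subset of $A$.
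\end{fact}

\begin{prop}\label{p:bound}
Let $r\geq1$ and let $A\subset A_r$ be locally closed. Then
$$
w(I(A))\leq2\dim A+1-\lambda r.
$$
\end{prop}

\begin{proof}
By the additivity of $I$, Fact \ref{f:verdier} and noetherian induction, we may
assume that $A$ is smooth and connected, of dimension $a$ say, and that
$p:Y_A\to A$ is a locally trivial topological fibration. Euler's identity shows
that $G_\alpha$ has no critical point on $G_\alpha=1$. Hence $Y_A$ is smooth, of
pure dimension $a+N-1$.

Put $c=\lceil\lambda r\rceil\geq 2$. By Lemma \ref{l:wronski} and Fact
\ref{f:KM}, the fibres of $p$ are $(c-2)$-connected. The Leray spectral sequence
then shows that $p^*:H^i(A)\to H^i(Y_A)$, which is a morphism of mixed Hodge
structures, is an isomorphism for $i\leq c-2$.

If $U$ is smooth of pure dimension $b$, then Poincar\'e duality gives
$\LL^{-b}[U]=\sum_i(-1)^i[H^i(U)^\vee]$. Moreover, $H^i(U)$ has weights at least
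$i$, so its dual has weights at most $-i$. Applying this to $A$ and $Y_A$, we
find that
$$
\LL^{-a}I(A)=\LL^{-a}[A]-\LL^{-(a+N-1)}[Y_A]
=\sum_{i\geq c-1}(-1)^i\big([H^i(A)^\vee]-[H^i(Y_A)^\vee]\big)
$$
has weight at most $1-c$.
\end{proof}

\section{The major arcs}\label{s:major}

\subsection{Local densities}

The local factor of our Euler product is the series
$$
F(T)=(1-T)\sum_{m\geq0}\sigma_mT^m=1+\sum_{m\geq1}(\sigma_m-\sigma_{m-1})T^m.
$$

\begin{lemma}\label{l:local}
The series $F$ has decay $\lambda-3$. In particular $\sigma=F(1)$ exists, and
$w(\sigma-1)\leq-(\lambda-3)$.
\end{lemma}

\begin{proof}
Let $m\geq1$. Since $F$ does not depend on $e$, we may suppose that $e\geq m$.
For $j\leq m$, let $D_j\subset P_{de}^\vee$ be the $j$-dimensional space of
functionals which kill the multiples of $t^j$. Then
$Z_{D_j}\simeq\Lambda_j\times\A^{N-nj}$, and Lemma \ref{l:orth} gives
$I(D_j)=\sigma_j$. If $\alpha\in D_m\setminus D_{m-1}$, then $\alpha(t^{i+j})$
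is zero for $i+j\geq m$ and non-zero for $i+j=m-1$, so $\alpha$ has rank $m$.
Proposition \ref{p:bound} now yields
\[
w(\sigma_m-\sigma_{m-1})=w(I(D_m\setminus D_{m-1}))
\leq2m+1-\lambda m\leq-(\lambda-3)m.\qedhere
\]
\end{proof}

\subsection{Denominators}

For the rest of this section we regard $P_k$ as the space of binary forms of
degree $k$, and we understand degrees and divisibility in that sense. Thus a
non-zero element of $P_k$ has exactly $k$ zeros on $\Proj^1$, counted with
multiplicity. For $\alpha\in P_{de}^\vee$ and $0\leq m\leq e$, put
$$
J_m(\alpha)=\{h\in P_m:\alpha(hP_{de-m})=0\}.
$$
Its non-zero elements play the part of denominators of $\alpha$. The next lemma
belongs to the classical apolarity theory of binary forms; see also
\cite[Lemmas 3 and 5]{HL26}.

\begin{lemma}\label{l:denom}
If $\alpha$ has rank $r$, then $\dim J_m(\alpha)=\max(0,m-r+1)$ for
$0\leq m\leq e$.
\end{lemma}

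\begin{proof}
By definition, $r=e+1-\dim J_e(\alpha)$. This settles the case in which all the
$J_m(\alpha)$ vanish. Otherwise, choose a non-zero $h\in J_j(\alpha)$ with $j$
minimal. Let $u\in J_m(\alpha)$ be non-zero, and let $v=\gcd(h,u)$ have degree
$k$. The spaces $hP_{de-j}$ and $uP_{de-m}$ have codimensions $j$ and $m$ in
$P_{de}$. Their intersection consists of the multiples of $hu/v$, and has
codimension $j+m-k$, since $j+m\leq de$. Hence their sum has codimension $k$,
and so it is all of $vP_{de-k}$. It follows that $v\in J_k(\alpha)$, whence
$k=j$ and $h\mid u$. We conclude that $J_m(\alpha)=hP_{m-j}$ for all $m\leq e$.
Taking $m=e$ shows that $j=r$.
\end{proof}

\subsection{Contribution of $A_r$}

We can now evaluate the major arcs exactly.

\begin{prop}\label{p:exact}
For $0\leq r\leq e$, the class $I(A_r)$ is the coefficient of $T^r$ in
$F\cdot F^\LL$.
\end{prop}

\begin{proof}
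For $0\leq m\leq e$, consider
$$
E_m=\{([h],\alpha)\in\Proj(P_m)\times P_{de}^\vee:\alpha(hP_{de-m})=0\},
$$
where $\Proj(P_m)$ is the space of lines in $P_m$. We compute $I(E_m)$ using
each projection in turn.

By Lemma \ref{l:denom}, the part of $E_m$ above $A_r$ is empty if $r>m$, and is
otherwise the projectivisation of a vector bundle of rank $m-r+1$. By pullback,
the same is true of the part of $Y_{E_m}$ above $Y_{A_r}$. Hence
$I(E_m)=\sum_{r\leq m}[\Proj^{m-r}]\,I(A_r)$, which says that
\begin{equation}\label{e:first}
\sum_{m=0}^eI(E_m)T^m\equiv\frac1{(1-T)(1-\LL T)}\sum_{r=0}^eI(A_r)T^r
\pmod{T^{e+1}}.
\end{equation}

On the other hand, $E_m$ is a vector bundle of rank $m$ over $\Proj(P_m)$. Lemma
\ref{l:orth} gives $I(E_m)=\LL^{m-N}[Z]$, where
$$
Z=\{([h],\g)\in\Proj(P_m)\times V:h\mid f(\g)\}.
$$
Fix $0\leq j\leq m$ and a partition $\omega=(m_1,\dots,m_s)$ of $m-j$. Let
$S\subset\Proj(P_m)$ be the stratum on which $h$ vanishes to order $j$ at
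$\infty$ and to orders $m_1,\dots,m_s$ at distinct points
$x_1,\dots,x_s\in\A^1$. For $[h]\in S$, send $\g\in V$ to its Taylor expansions
$$
z^e\g(1/z)\bmod z^j,\qquad \g(x_i+z)\bmod z^{m_i}\quad(1\leq i\leq s).
$$
This linear map has kernel $(hP_{e-m})^n$, of dimension $N-nm$, so it is onto
its target of dimension $nm$. The maps are compatible with relabelling the
$x_i$, and therefore descend to a surjection of vector bundles on $S$. Moreover,
$h\mid f(\g)$ if and only if the expansions lie in $\Lambda_j$ and
$\Lambda_{m_1},\dots,\Lambda_{m_s}$, respectively. Thus the part of $Z$ above
$S$ is a Zariski locally trivial $\A^{N-nm}$-bundle over
$\Lambda_j\times\Conf^\omega(\Lambda_\bullet)$.

Put $H(T)=\sum_{i\geq0}[\Lambda_i]T^i$. Summing over $j$ and $\omega$ and using
\eqref{e:conf}, we see that $I(E_m)$ is $\LL^{-m(n-1)}$ times the coefficient
of $T^m$ in $H\cdot H^\LL$. Since $H(\LL^{1-n}T)=F/(1-T)$, Fact \ref{f:euler}
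and \eqref{e:zeta} give
\begin{equation}\label{e:second}
\sum_{m=0}^eI(E_m)T^m\equiv\frac{F}{1-T}\Big(\frac{F}{1-T}\Big)^\LL
=\frac{F\cdot F^\LL}{(1-T)(1-\LL T)}\pmod{T^{e+1}}.
\end{equation}
It remains to compare \eqref{e:first} with \eqref{e:second}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{p:major}]
By Lemma \ref{l:local}, the series $F$ and $1+(\sigma-1)T$ both have decay
$\lambda-3>2$, and both take the value $\sigma$ at $T=1$. Lemma \ref{l:eval}
shows that $\mathfrak S(f)$ converges and is the value of $F^\LL$ at $T=1$. It
also shows that $F\cdot F^\LL=\sum_{r\geq0}s_rT^r$ has decay $\lambda-5$. By
Proposition \ref{p:exact},
$$
\sigma\,\mathfrak S(f)-I_\maj=\sum_{r\geq e+1}s_r,
$$
and every term on the right has weight at most $-(\lambda-5)(e+1)$.
\end{proof}

\section{The minor arcs}\label{s:minor}

\begin{proof}[Proof of Proposition \ref{p:minor}]
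The set $A_{e+1}$ lies in $P_{de}^\vee$, which has dimension $de+1$. Proposition
\ref{p:bound} therefore gives
\[
w(I_\minor)\leq2(de+1)+1-\lambda(e+1)\leq-(\lambda-2d)(e+1).\qedhere
\]
\end{proof}

\end{document}
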